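\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Complemented subspaces of Argyros--Haydon sums]{Complemented subspaces of powers of Argyros--Haydon sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B25, 46B28}
\keywords{Bourgain--Delbaen method, complemented subspaces, spaces with few operators}

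\begin{abstract}
Let $\Z_p$ be the Argyros--Haydon sum of countably many copies of $\ell_p$, $1\le p<\infty$. D.~Zisimopoulou proved that $\Z_p^n$ has exactly $n+1$ infinite dimensional complemented subspaces up to isomorphism. We give a short proof, starting from the definition of the space. One counting lemma replaces the basic inequality and the auxiliary mixed Tsirelson space, and no analysis of the dual space is required. The argument is the same for all $p$ and also covers $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

Argyros and Raikoftsalis \cite{AR} studied Schauder sums of copies of $\ell_p$ or $c_0$ with an external norm of Gowers--Maurey type. They found $n+1$ pairwise non-isomorphic complemented subspaces in the $n$-th power of such a sum and asked whether there are others. Zisimopoulou \cite{Z} obtained the exact count for a different sum, $(\sum_n\oplus X_n)_{AH}$, built by the methods of Bourgain and Delbaen \cite{BD} and of Argyros and Haydon \cite{AH}. These sums and their variants have since been used to construct Calkin algebras \cite{MPZ,MPT,MP}. The proof in \cite{Z} is long and refers to \cite{AH} for several of its main estimates. Our purpose is to prove the same theorem, for the same spaces, by a short argument that uses no result of either paper.

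The paper is arranged as follows. Section 2 defines $\Z=(\sum_n\oplus X_n)_{AH}$ and its Schauder decomposition, whose tail projections we denote by $Q_r$. Section 3 contains the norm estimates. In Section 4 we deduce a description of the operators on $\Z$.

\begin{theorem}\label{A}
Let $(X_n)$ be any sequence of separable Banach spaces. For every bounded linear operator $T$ on $(\sum_n\oplus X_n)_{AH}$ there is $\lambda\in\R$ such that $\|Q_r(T-\lambda I)Q_r\|\to0$ as $r\to\infty$.
\end{theorem}

The main theorem follows in Section 5. For $X=\ell_p$ it is \cite[Theorem 1.2]{Z}.

\begin{theorem}\label{B}
Let $X$ be $\ell_p$, $1\le p<\infty$, or $c_0$, let $\Z=(\sum_k\oplus X)_{AH}$ and let $n\in\N$. Up to isomorphism, $\Z^n$ has exactly $n+1$ infinite dimensional complemented subspaces, namely $X,\Z,\Z^2,\dots,\Z^n$.
\end{theorem}

Section 6 is a supplement, not used for Theorem \ref{B}. It recovers the three assertions of \cite[Theorem 1.1]{Z} with the same tools.

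Three changes shorten the proof. First, Lemma \ref{count} estimates averages of block vectors directly in $\Z$. Its hypothesis only asks that a functional of large weight be small on all but three of the vectors. It therefore serves for rapidly increasing and for dependent sequences alike, and the auxiliary space and both forms of the basic inequality disappear.

Second, we cut the operator on both sides. The one-sided conclusion $\|(T-\lambda I)Q_r\|\to0$ of \cite{Z} requires control of all operators $\Z\to X_n$; see also \cite[Section 5]{MP}. In \cite{Z} this control comes from a description of $\Z^*$ and Rosenthal's theorem, and the images under $T$ are then separated by exact rational functionals with the help of M-bases. We never approximate these images by a block sequence, and we allow arbitrary functionals, so none of this is needed.

Third, Theorem \ref{A} shows that $T-\lambda I$ is a limit of operators factoring through $X$. Computing modulo such limits removes the study of the copies of $\ell_p$ in $\Z$, the distinction between $p=1$ and $p>1$, and the use of hereditarily indecomposable subspaces.

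Several ideas are borrowed. The two-step construction in Proposition \ref{key}, the use of sums of pairs to find the scalar, and Lemmas \ref{free} and \ref{split} are adapted from \cite[Sections 5--7]{AH} and their counterparts in \cite{Z}. The coding argument goes back to Maurey and Rosenthal \cite{MR} and Gowers and Maurey \cite{GM}. The induction in Lemma \ref{count} is modelled on the usual estimate for averages of the basis of a mixed Tsirelson space \cite[Lemma II.9]{AT}. The scalar matrix of a projection and the inversion on a tail in Section 5 come from \cite{AR,Z}.

\section{The definition of the sum $(\sum_n\oplus X_n)_{AH}$}

All spaces are real. Fix separable Banach spaces $X_n$ and integers satisfying Assumption 2.3 of the published version of \cite{AH}:
\begin{equation}\label{growth}
m_1\ge4,\quad m_{j+1}\ge m_j^2,\quad n_1\ge m_1^2,\quad n_{j+1}\ge(16n_j)^{\log_2m_{j+1}}.
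\end{equation}
In particular $n_j\ge m_j^2$. Fix also a strictly increasing sequence $(N_q)$ in $\N$ and, for each $n$, a $1$-norming sequence in $B_{X_n^*}$. Let $F_n^q$ be the set of its first $q$ terms.

\subsection{The Bourgain--Delbaen sets}
We define disjoint finite sets $\Delta_q$, whose elements have \emph{rank} $q$, and write $\Gamma_q=\bigcup_{k\le q}\Delta_k$ and $\Gamma=\bigcup_q\Delta_q$. Along with them we choose an injection $\sigma:\Gamma\to\N$ with $\sigma(\gamma)>\rank\gamma$. For $0\le r<q$ put
\begin{align*}
K_{q,r}&=\Big\{(x_k^*)_{r<k\le q}:\ x_k^*\in F_k^q\cup\{0\},\ \textstyle\sum_k\|x_k^*\|\le1\Big\},\\
B_{q,r}&=\big\{b\in\ell_1(\Gamma_q\setminus\Gamma_r):\ \|b\|_1\le1,\ N_q!\,b\text{ has integer coordinates}\big\}.
\end{align*}
Every element has a \emph{level}; level $h\ge1$ is called weight $m_h$ in \cite{Z}. The set $\Delta_1$ has one element, of level $0$. The set $\Delta_{q+1}$ consists of the following tuples, where $0\le r<q$ and $1\le h\le q+1$.
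\begin{enumerate}
\item[(a)] $(q+1,r,f)$ with $f\in K_{q,r}$. It has level $0$.
\item[(b)] $(q+1,h,r,\varnothing,b)$, of level $h$ and \emph{age} $1$. If $h$ is even, $b$ is any member of $B_{q,r}$. If $h$ is odd, then $r=0$ and $b=e_\eta^*$, where $\eta\in\Gamma_q$ has a level $l\equiv2\pmod4$ with $m_l>m_h^2$.
\item[(c)] $(q+1,h,r,\xi,b)$, of level $h$ and age $a+1$, where $\xi\in\Delta_r$ has level $h$ and age $a<n_h$. If $h$ is even, $b$ is any member of $B_{q,r}$. If $h$ is odd, then $b=e_\eta^*$, where $\eta\in\Gamma_q\setminus\Gamma_r$ has level $4\sigma(\xi)$.
\end{enumerate}
Note that the level of an element never exceeds its rank.

\begin{remark}
These are the sets of \cite[Section 4.1]{Z}. The bound on the age is omitted from the recursion displayed there, but is part of the evaluation analysis in \cite[Section 5]{Z}. In (b) one may require $m_l>n_h^2$ instead, as in \cite{AH} and \cite[Section 6]{Z}. Our proofs hold verbatim with either condition.
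\end{remark}

\subsection{The space and its decomposition}
An element $x$ of the product $\prod_n(X_n\oplus\ell_\infty(\Delta_n))$ has coordinates $x(n)\in X_n$, of rank $n$, and $x(\gamma)=e_\gamma^*(x)\in\R$. Let $E$ be the space of bounded elements, with the supremum norm. A member $f=(x_k^*)$ of $K_{q,r}$ acts by $f(x)=\sum_kx_k^*(x(k))$.

We define functionals $c_\gamma^*$ and linear maps $P_s$ and $Q_s=I-P_s$, $s\ge0$, on the product. Put $c_\gamma^*=0$ for $\gamma\in\Delta_1$, put $c_\gamma^*=f$ in case (a), and in cases (b) and (c) put
\[
c_\gamma^*=e_\xi^*+m_h^{-1}\,bQ_r,\qquad\text{where }e_\varnothing^*=0.
\]
The vector $P_sx$ agrees with $x$ in ranks at most $s$. In higher ranks, $(P_sx)(n)=0$ and $(P_sx)(\gamma)=c_\gamma^*(P_sx)$. This is a recursion on the rank, because $c_\gamma^*$ involves only ranks below that of $\gamma$. Clearly $P_0=0$ and $P_rP_s=P_{\min(r,s)}$. Also, $P_sx=0$ exactly when $x$ vanishes in all ranks at most $s$.

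\begin{lemma}
Each $P_s$ is an operator on $E$ of norm at most $2$.
\end{lemma}

\begin{proof}
Let $\|x\|\le1$. We show by induction on $\rank\gamma$ that $|e_\gamma^*P_sx|\le2$ for all $s$. This is clear if $\rank\gamma\le s$ or $\gamma$ has level $0$. Otherwise
\[
e_\gamma^*P_sx=e_\xi^*P_sx+m_h^{-1}b(P_sx-P_{\min(r,s)}x).
\]
If $s\le r$, the second term vanishes and the inductive hypothesis applies to the first. If $s>r$, the terms have modulus at most $1$ and $4/m_h\le1$.
\end{proof}

The space $\Z=(\sum_n\oplus X_n)_{AH}$ is the closure of $\bigcup_sP_sE$ in $E$. Thus $P_sx\to x$ for $x\in\Z$. For a finite interval of integers $J=(r,s]$ put $P_J=P_s-P_r$. Then $\|P_J\|\le4$ and $\|Q_r\|\le3$. Restriction to the ranks in $J$ gives an isomorphism
\begin{equation}\label{blocks}
P_J\Z\simeq\bigoplus_{n\in J}\big(X_n\oplus\ell_\infty(\Delta_n)\big),
\end{equation}
with inverse $P_s$. If $x=P_Jx$ for some finite interval $J$, we say that $x$ has \emph{finite range}, and $\ran x$ is the smallest such $J$. We write $x<y$ if $\ran x$ lies before $\ran y$.

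The coordinates in $\Gamma$ determine the norm:
\begin{equation}\label{norming}
\|x\|=\sup_{\gamma\in\Gamma}|x(\gamma)|\qquad(x\in\Z).
\end{equation}
Indeed, by density we may assume that $x=P_sx$. For $x^*\in\bigcup_qF_n^q$, rule (a) provides $\gamma$ of rank greater than $s$ with $x(\gamma)=c_\gamma^*(x)=x^*(x(n))$.

For $\gamma\in\Delta_n$ put $d_\gamma^*=e_\gamma^*-c_\gamma^*=e_\gamma^*P_{\{n\}}$. An element $\gamma$ of level $h\ge1$ and age $a\le n_h$ is the last term of a unique \emph{chain}
\[
\xi_i=(r_i,h,r_{i-1},\xi_{i-1},b_i)\quad(1\le i\le a),\qquad\xi_0=\varnothing.
\]
Put $J_i=(r_{i-1},r_i)$, so that $b_iQ_{r_{i-1}}=b_iP_{J_i}$. Iterating $e^*_{\xi_i}=d^*_{\xi_i}+c^*_{\xi_i}$ gives the \emph{evaluation analysis}
\begin{equation}\label{analysis}
e_\gamma^*=\sum_{i=1}^a\big(d_{\xi_i}^*+m_h^{-1}b_iP_{J_i}\big).
\end{equation}
The first $i$ terms of this sum add up to $e_{\xi_i}^*$.

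\begin{notation}
For $x\in\Z$ and $h\ge1$, with $J$ running over the finite intervals, put
\[
\tn{x}=\sup_J\|P_Jx\|,\qquad\|x\|_0=\sup_n\|P_{\{n\}}x\|,
\]
\[
\|x\|_h=\sup\{|e_\gamma^*P_Jx|:\ \gamma\text{ has level }h,\ J\text{ is a finite interval}\}.
\]
Then $\|x\|\le\tn x\le4\|x\|$ and $\|x\|_h\le\tn x$ for all $h\ge0$.
\end{notation}

If $\gamma$ has level $0$, then $e_\gamma^*=d_\gamma^*+f$ with $|f(y)|\le\sup_n\|y(n)\|$. Since $y(n)=(P_{\{n\}}y)(n)$, it follows that
\begin{equation}\label{zero}
|e_\gamma^*P_Jx|\le2\|x\|_0\qquad(\gamma\text{ of level }0).
\end{equation}

\begin{lemma}\label{free}
Let $x=P_qx$ and $h\ge1$. If $x(\xi)=0$ for all $\xi\in\Gamma_q$ of level $h$, then $\|x\|_h\le2\tn x/m_h$. In particular, this estimate holds whenever $h>q$.
\end{lemma}

\begin{proof}
Let $\gamma$ have level $h$ and let $s\le q$. By \eqref{analysis}, $e_\gamma^*P_s=e_\xi^*+m_h^{-1}bP_J$, where $\xi$ is $\varnothing$ or an element of $\Gamma_s$ of level $h$, $\|b\|_1\le1$, and $J$ is a possibly empty interval. Hence $|e_\gamma^*P_sx|\le\tn x/m_h$. Every interval projection of $x$ is a difference of two vectors $P_sx$ with $s\le q$.
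\end{proof}

\section{Rapidly increasing sequences in $\Z$}

The next lemma says that, to estimate an average of length $n_j$, it suffices to examine the levels from $j$ upwards.

\begin{lemma}\label{count}
Let $j\ge2$, $\theta\ge16/m_j^2$, and $x_1<\dots<x_{n_j}$ with $\tn{x_k}\le1$. Suppose that for every $\gamma$ of level at least $j$ and every finite interval $J$,
\[
|e_\gamma^*P_Jx_k|\le\theta\quad\text{for all but at most three }k.
\]
Then $\bar x=n_j^{-1}\sum_kx_k$ satisfies $\tn{\bar x}\le2\theta$, and $\|\bar x\|_h\le2\theta/m_h$ for $1\le h<j$.
\end{lemma}

\begin{proof}
Put $x=\sum_kx_k$, $n=n_{j-1}$ and $\theta_d=\max(\theta,4^{-d})$. Note that $\|x\|_0\le1$. Let $\nu(J)$ count the non-zero $x_k$ with $\ran x_k\subset J$. At most two other ranges meet $J$. We claim that for all $d\ge0$ and all $J$,
\begin{equation}\label{depth}
\|P_Jx\|\le5(2n)^d+\theta_d\,\nu(J).
\end{equation}
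For $d=0$ this is the triangle inequality. Assume it for $d$ and let $\gamma$ have level $h$. If $h=0$, then $|e_\gamma^*P_Jx|\le2$ by \eqref{zero}. If $h\ge j$, then $|e_\gamma^*P_Jx|\le5+\theta\nu(J)$ by hypothesis. If $1\le h<j$, then \eqref{analysis} has at most $n$ terms and the $J_i$ are disjoint, so
\begin{equation}\label{step}
|e_\gamma^*P_Jx|\le n+\frac1{m_h}\sum_i\|P_{J\cap J_i}x\|\le5(2n)^{d+1}+\frac{\theta_d}{m_h}\,\nu(J).
\end{equation}
Since $m_h\ge4$, \eqref{norming} yields \eqref{depth} for $d+1$.

Now take $d=\lfloor\log_2m_j\rfloor-1$. By \eqref{growth},
\begin{equation}\label{choice}
4^{-d}\le16/m_j^2,\qquad(2n_{j-1})^{d+1}\le n_j/m_j^3.
\end{equation}
Thus $\theta_d=\theta$ and $5(2n)^{d+1}\le\theta n_j/m_j$. Dividing \eqref{depth} and \eqref{step} by $n_j$ gives both conclusions.
\end{proof}

\begin{definition}
For $r\ge0$, let $U_r$ be the set of all $x$ of finite range with
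\[
P_rx=0,\qquad\tn x\le1,\qquad\|x\|_h\le1/m_h\quad(1\le h\le r).
\]
These sets are convex and symmetric, and they decrease with $r$. A sequence $(x_k)$ is \emph{rapidly increasing} (a RIS) if $x_k\in U_{r_{k-1}}$ and $x_k=P_{r_k}x_k$ for some $r_0<r_1<\cdots$. A vector $z$ is \emph{$j$-exact} if
\[
\tn z\le1,\qquad\|z\|_0\le1/m_j,\qquad\|z\|_h\le1/m_{\min(h,j)}\quad(h\ge1,\ h\ne j).
\]
\end{definition}

\begin{lemma}\label{ris}
If $j\ge2$ and $(x_k)_{k=1}^{n_j}$ is a RIS, then $z=\frac{m_j}{4n_j}\sum_kx_k$ is $j$-exact.
\end{lemma}

\begin{proof}
By the definition and Lemma \ref{free}, $\|x_k\|_h\le2/m_h$ unless $r_{k-1}<h\le r_k$. For each $h\ge1$ this excludes at most one $k$. Lemma \ref{count}, with $\theta=2/m_j$, gives $\tn z\le1$ and $\|z\|_h\le1/m_h$ for $1\le h<j$. For $h>j$ we have $\|z\|_h\le\frac{m_j}4\big(\frac1{n_j}+\frac2{m_h}\big)\le\frac1{m_j}$. Finally, $\|z\|_0\le m_j/n_j\le1/m_j$.
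\end{proof}

\begin{corollary}\label{null}
For every $g\in\Z^*$, $\sup_{x\in U_r}|g(x)|\to0$ as $r\to\infty$.
\end{corollary}

\begin{proof}
Otherwise there are $\delta>0$ and an infinite RIS with $g(x_k)>\delta$. Lemma \ref{ris} then gives $\|g\|\ge\delta m_j/4$ for all $j\ge2$.
\end{proof}

The following lemma passes from the sets $U_r$ to arbitrary vectors.

\begin{lemma}\label{split}
Let $1\le r\le s$. If $x$ has finite range, $P_sx=0$ and $\|x\|\le1$, then $x\in8U_r+4m_rU_s$.
\end{lemma}

\begin{proof}
Let $x=P_qx$. Let $v\in E$ agree with $x$ at the elements of $\Gamma$ of levels $1,\dots,r$ and vanish at all other coordinates. Then $x=x'+x''$, where $x'=P_q(x-v)$ and $x''=P_qv$. Both vectors are annihilated by $P_s$. Since $\|v\|,\|x-v\|\le1$ and $P_JP_q=P_{J\cap[1,q]}$, we have $\tn{x'},\tn{x''}\le4$. Lemma \ref{free} gives $\|x'\|_h\le8/m_h$ for $1\le h\le r$ and $\|x''\|_h\le8/m_h$ for $h>r$. For $1\le h\le r$ we have $\|x''\|_h\le4\le4m_r/m_h$.
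\end{proof}

\section{Operators on $\Z$}

Only the case $Y=\Z$ of the next proposition is needed before Section 6.

\begin{proposition}\label{key}
Let $Y$ be a closed subspace of $\Z$ and let $T:Y\to\Z$ be bounded and linear. Then the numbers
\[
\delta_r(T)=\sup\{f(Tx):\ x\in Y\cap U_r,\ f\in B_{\Z^*},\ fP_r=0,\ f(x)=0\}
\]
decrease to $0$.
\end{proposition}

\begin{proof}
They are non-increasing. If the limit is positive, we may scale $T$ so that $\delta_r(T)>14$ for all $r$.

We shall twice construct a chain $\xi_k=(r_k,j,r_{k-1},\xi_{k-1},b_k)$, $1\le k\le n_j$, together with vectors $x_k\in Y$ such that
\begin{equation}\label{adapted}
\ran x_k\subset(r_{k-1},r_k),\qquad|e_{\xi_{k-1}}^*(Tx_k)|\le\frac1{m_j},\qquad\|Q_{r_k-1}Tx_k\|\le\frac1{m_j}.
\end{equation}
If $\gamma$ is the last term of the chain, then $e_\gamma^*P_{r_k-1}=e_{\xi_{k-1}}^*+m_j^{-1}b_kQ_{r_{k-1}}$ by \eqref{analysis}. Hence \eqref{adapted} implies
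\begin{equation}\label{values}
m_je_\gamma^*(x_k)=b_k(x_k),\qquad m_je_\gamma^*(Tx_k)\ge b_k(Q_{r_{k-1}}Tx_k)-2.
\end{equation}

\smallskip\noindent
\emph{Step 1. For every even $j\ge2$, $r\ge0$ and $\e>0$ there are a $j$-exact vector $z\in Y\cap m_jU_r$ and $\eta\in\Gamma\setminus\Gamma_r$ of level $j$ such that}
\[
e_\eta^*P_r=0,\qquad|e_\eta^*(z)|\le\e,\qquad e_\eta^*(Tz)>3.
\]
Start with $r_0=r$ and $\xi_0=\varnothing$. Given $r_{k-1}$ and $\xi_{k-1}$, apply Corollary \ref{null} to an extension of $e_{\xi_{k-1}}^*T$. We obtain $s\ge r_{k-1}$ such that $|e_{\xi_{k-1}}^*T|\le1/m_j$ on $Y\cap U_s$. As $\delta_s(T)>14$, there are $x_k\in Y\cap U_s$ and $f\in B_{\Z^*}$ with $f(x_k)=0$ and $f(Q_{r_{k-1}}Tx_k)>14$.

By \eqref{norming} and the bipolar theorem, the rational convex combinations of the functionals $\pm e_\gamma^*$ are weak$^*$ dense in $B_{\Z^*}$. So one of them, $b_k$, satisfies
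\[
|b_k(x_k)|<\e,\qquad b_k(Q_{r_{k-1}}Tx_k)>14.
\]
Both vectors here vanish on $\Gamma_{r_{k-1}}$, so we may delete those coordinates from $b_k$. For all large $r_k$, the tuple $\xi_k=(r_k,j,r_{k-1},\xi_{k-1},b_k)$ belongs to $\Gamma$ and \eqref{adapted} holds. Fix such an $r_k$ and continue.

After $n_j$ steps we have a RIS $(x_k)$ in $Y\cap U_r$. Put $z=\frac{m_j}{4n_j}\sum_kx_k$ and $\eta=\xi_{n_j}$. Lemma \ref{ris}, \eqref{analysis} and \eqref{values} give the required properties.

\smallskip\noindent
\emph{Step 2. A chain of odd level.}
Fix an odd $j\ge3$ and $l_1\equiv2\pmod4$ with $m_{l_1}>n_j^2$. Start with $r_0=0$ and $\xi_0=\varnothing$. At stage $k\ge2$ put $l_k=4\sigma(\xi_{k-1})$. At every stage choose $s\ge r_{k-1}$ such that $|e_{\xi_{k-1}}^*T|\le1/m_j$ on $Y\cap m_{l_k}U_s$. Step 1, with parameters $l_k$, $s$ and $1/m_j$, provides a pair $(z_k,\eta_k)$. Take $r_k$ so large that $\xi_k=(r_k,j,r_{k-1},\xi_{k-1},e_{\eta_k}^*)$ belongs to $\Gamma$ and \eqref{adapted} holds for $z_k$.

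Put $\gamma=\xi_{n_j}$ and $\bar z=n_j^{-1}\sum_kz_k$. By \eqref{values},
\begin{equation}\label{lower}
|e_\gamma^*(z_k)|\le1/m_j^2\quad(1\le k\le n_j),\qquad\|T\bar z\|\ge e_\gamma^*(T\bar z)>1/m_j.
\end{equation}

\smallskip\noindent
\emph{Step 3. The $z_k$ satisfy the hypothesis of Lemma \ref{count} with $\theta=16/m_j^2$.}
Consider any $\gamma'$ of level $j$, with chain $(\xi_i')$ and functionals $b_i'=e_{\eta_i'}^*$. Let $l_i'$ be the level of $\eta_i'$. Then $l_1'>j$ by (b), and $l_{i+1}'=4\sigma(\xi_i')>\rank\eta_i'\ge l_i'$. Hence $\sum_i1/m_{l_i'}\le2/m_j^2$. Taking $\gamma'=\gamma$ shows also that $j<l_1<l_2<\cdots$.

Suppose that $l_i'=l_k$. Comparing residues modulo $4$ and using the injectivity of $\sigma$, we see that either $i=k=1$, or $i,k\ge2$ and $\xi_{i-1}'=\xi_{k-1}$. In the second case the ages show that $i=k$ as well. Let $t$ be the largest $k$ for which such a coincidence occurs, or $0$ if there is none. Let $J$ be a finite interval.

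If $k<t$, the chains of $\gamma$ and $\gamma'$ agree up to their $k$-th terms. So $|e_{\gamma'}^*(z_k)|=|e_\gamma^*(z_k)|\le1/m_j^2$. Moreover, $P_Jz_k$ equals $z_k$ or $0$ for all but at most two $k$.

If $k>t$, no $l_i'$ equals $l_k$. Since $z_k$ is $l_k$-exact and $m_{l_k}>n_j^2$, \eqref{analysis} gives
\[
|e_{\gamma'}^*P_Jz_k|\le\sum_i\big(\|z_k\|_0+\|z_k\|_{l_i'}\big)\le\frac{2n_j}{m_{l_k}}+\sum_i\frac1{m_{l_i'}}\le\frac4{m_j^2}.
\]
Thus at level $j$ there are at most three exceptions, counting $k=t$. At a level $h>j$, exactness gives $\|z_k\|_h\le1/m_{j+1}\le1/m_j^2$ unless $l_k=h$, which excludes at most one $k$. This completes Step 3.

\smallskip
Lemma \ref{count} now gives $\|\bar z\|\le32/m_j^2$. By \eqref{lower}, $\|T\|>m_j/32$ for every odd $j\ge3$, which is impossible.
\end{proof}

\begin{notation}\label{units}
For $s\ge1$ choose $\gamma_s\in\Delta_{s+1}$ of level $0$, and let $e_{\gamma_s}\in E$ be the corresponding unit vector. Put $u_s=\frac14P_{s+1}e_{\gamma_s}$ and $g_s=4d_{\gamma_s}^*$. Then $\ran u_s=\{s+1\}$, $\frac14\le\|u_s\|\le\frac12$, $g_s(u_s)=1$ and $\|g_s\|\le16$. The sequence $(g_s)$ is weak$^*$ null. Lemma \ref{free} gives $u_s\in U_s$, so $(u_s)$ is weakly null by Corollary \ref{null}.
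\end{notation}

\begin{proof}[Proof of Theorem \ref{A}]
Choose an infinite $M\subset\N$ along which $g_s(Tu_s)$ converges, say to $\lambda$. Put $S=T-\lambda I$, so that $g_s(Su_s)\to0$ along $M$.

Let $x\in U_r$ and $f\in B_{\Z^*}$. For large $s$ we have $x+u_s\in2U_r$ and $g_s(x+u_s)=1$. The functional
\[
f_s=fQ_r-f(x+u_s)\,g_s
\]
then satisfies $f_s(x+u_s)=0$, $f_sP_r=0$ and $\|f_s\|\le35$. Hence $f_s(Sx+Su_s)\le70\,\delta_r(S)$. Along $M$ the left side tends to $f(Q_rSx)$, because $f(Q_rSu_s)$, $g_s(Sx)$ and $g_s(Su_s)$ tend to $0$. By Proposition \ref{key},
\[
\e_r:=\sup_{x\in U_r}\|Q_rSx\|\le70\,\delta_r(S)\longrightarrow0.
\]
For $1\le r\le s$ we have $Q_s=Q_sQ_r$ and $\|Q_s\|\le3$. So Lemma \ref{split} and the density of the vectors of finite range give
\[
\|Q_sSQ_s\|\le3\,(24\e_r+4m_r\e_s).
\]
Let $s\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Complemented subspaces of $\Z^n$}

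In this section $X$ is $\ell_p$, $1\le p<\infty$, or $c_0$, and $\Z=(\sum_k\oplus X)_{AH}$. Besides $X\simeq X\oplus X\simeq X\oplus\R$, we use two classical facts; see \cite{P} or \cite[Sections 2.1 and 2.2]{AK}.
\begin{enumerate}
\item[(P1)] Every infinite dimensional complemented subspace of $X$ is isomorphic to $X$.
\item[(P2)] Every seminormalized weakly null sequence in $X$ has a subsequence which is equivalent to the unit vector basis of $X$ and spans a complemented subspace. (For $\ell_1$ this is vacuous.)
\end{enumerate}

\begin{notation}
For two operators between the same pair of Banach spaces, write $S\sim S'$ if $S-S'$ is a norm limit of operators that factor through $X$. Since $X\simeq X\oplus X$, this is an equivalence relation compatible with sums and products. Call a space \emph{small} if it is finite dimensional or isomorphic to $X$.
\end{notation}

\begin{lemma}\label{small}
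\begin{enumerate}
\item If $R$ is a projection and $R\sim0$, then the range of $R$ is small.
\item If $C$ is small, then $Q_r\Z\oplus C\simeq\Z$ for every $r$.
\item $I_\Z\not\sim0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The range $C$ satisfies $I_C\sim0$. So there are $u:C\to X$ and $v:X\to C$ with $\|I_C-vu\|<1$. Then $vu$ is invertible, so $C$ is isomorphic to a complemented subspace of $X$. Apply (P1).

(2) By \eqref{blocks}, $Q_r\Z\simeq X\oplus Q_{r+1}\Z$. Hence $Q_r\Z\oplus C\simeq Q_r\Z$ for every small $C$. The choice $C=P_r\Z$ shows that $Q_r\Z\simeq\Z$.

(3) Otherwise $\Z\simeq X$ by (1). Applying (P2) to the vectors $u_s$ of Notation \ref{units}, we get a subsequence and a bounded operator $T$ on $\Z$ with $Tu_{s_k}=(-1)^ku_{s_k}$. Then $\|Q_r(T-\lambda I)Q_r\|\ge1$ for all $r$ and $\lambda$, contrary to Theorem \ref{A}.
\end{proof}

We let $Q_r$ act coordinatewise on powers of $\Z$, and we regard scalar matrices as operators between these powers.

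\begin{lemma}\label{matrix}
For every bounded linear $T:\Z^n\to\Z^k$ there is a unique scalar $k\times n$ matrix $\Lambda(T)$ with $T\sim\Lambda(T)$. The map $\Lambda$ preserves products and identities, and $\|Q_r(T-\Lambda(T))Q_r\|\to0$.
\end{lemma}

\begin{proof}
Theorem \ref{A}, applied to each entry, gives a matrix $\Lambda$ with $\|Q_r(T-\Lambda)Q_r\|\to0$. Put $S=T-\Lambda$. The operators $S-Q_rSQ_r=P_rS+Q_rSP_r$ factor through $X$ by \eqref{blocks}, so $S\sim0$. Uniqueness follows from Lemma \ref{small}(3), applied to each entry. It implies that products and identities are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The spaces $X\simeq P_1\Z$ and $\Z,\dots,\Z^n$ are isomorphic to complemented subspaces of $\Z^n$. By Lemma \ref{small}(3), no $\Z^k$ with $k\ge1$ is isomorphic to $X$. If $T:\Z^k\to\Z^l$ is an isomorphism, then the matrix $\Lambda(T)$ is invertible, so $k=l$. The $n+1$ spaces are therefore pairwise non-isomorphic.

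Let $\Pi$ be a projection on $\Z^n$ with infinite dimensional range $W$, and let $k\le n$ be the rank of the idempotent matrix $\Lambda(\Pi)$. If $k=0$, then $W\simeq X$ by Lemma \ref{small}(1).

Suppose that $k\ge1$. Write $\Lambda(\Pi)=\beta\alpha$, where $\alpha$ is a $k\times n$ matrix, $\beta$ is an $n\times k$ matrix and $\alpha\beta=I$. Then $\Lambda(\alpha\Pi\beta)=I$, so $\|Q_r(\alpha\Pi\beta-I)Q_r\|<1$ for some $r$. Put
\[
V=(Q_r\Z)^k,\qquad A=Q_r\alpha\Pi:\Z^n\to V,\qquad B=\Pi\beta|_V:V\to\Z^n.
\]
The operator $D=AB$ is invertible on $V$, since $\|D-I_V\|<1$. Hence $R=BD^{-1}A$ is a projection with range isomorphic to $V$, and $R\Pi=\Pi R=R$. Since $D\sim I_V$ and $Q_r\sim I$, we have
\[
R\sim BA\sim\Pi\beta\alpha\Pi\sim\Pi^3=\Pi.
\]
By Lemma \ref{small}(1), the range $C$ of the projection $\Pi-R$ is small. Lemma \ref{small}(2) now gives $W\simeq V\oplus C\simeq\Z^k$.
\end{proof}

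\begin{remark}
For $n=1$, one of $\Lambda(\Pi)$ and $\Lambda(I-\Pi)$ is $0$ and the other is $1$. So in every decomposition of $\Z$ into two infinite dimensional summands, one is isomorphic to $X$ and the other to $\Z$. That is, $\Z$ is strictly quasi prime.
\end{remark}

\section{Block subspaces and horizontally compact operators}

Here the $X_n$ are again arbitrary separable spaces. A \emph{block subspace} is the closed span of a sequence $y_1<y_2<\cdots$ of non-zero vectors.

\begin{lemma}\label{find}
For every $r\ge1$, each block subspace contains a vector $x\in U_r$ with $\|x\|\ge1/4$.
\end{lemma}

\begin{proof}
Take a block sequence $(y_k)$ in the subspace with $\tn{y_k}=1$ and $P_ry_k=0$. Fix an even $j>\max(r,2)$. By \eqref{norming} there are $b_k=\pm e_{\eta_k}^*$ with $b_k(y_k)>1/5$. After passing to a subsequence, $b_1,\dots,b_{n_j}$ are the functionals of a chain of level $j$ with $\ran y_k\subset J_k$. Write $\phi(L)=\|\sum_{k\in L}y_k\|$ for a finite interval $L$. Then \eqref{analysis} gives $\phi([1,n_j])\ge n_j/(5m_j)$.

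Suppose the lemma fails, and let $x\ne0$ lie in the linear span of $(y_k)$. Dividing $x$ by $\max(\tn x,m_1\|x\|_1,\dots,m_r\|x\|_r)$ puts it in $U_r$, so this maximum exceeds $4\|x\|\ge\tn x$. Hence $4\|x\|<m_h\|x\|_h$ for some $1\le h\le r$. Apply this to $x=\sum_{k\in L}y_k$ and use \eqref{analysis}. Since an interval cuts at most two of the ranges, we obtain
\[
4\phi(L)\le m_rn_r+\sum_i\big(2+\phi(L_i)\big)
\]
for some family of at most $n_r$ disjoint intervals $L_i\subset L$. Induction on $d$ gives $\phi(L)\le m_r(2n_r)^d+4^{-d}|L|$. By \eqref{choice}, $\phi([1,n_j])\le17n_j/m_j^2$. This contradicts the lower estimate, as $m_j>85$.
\end{proof}

\begin{proposition}[{\cite[Theorem 1.1]{Z}}]
\begin{enumerate}
\item The decomposition $(P_{\{n\}}\Z)_n$ is shrinking.
\item Every block subspace of $\Z$ is hereditarily indecomposable.
\item Suppose that each $X_n$ has the Schur property or has a dual not containing $\ell_1$. Then, for $T$ and $\lambda$ as in Theorem \ref{A}, $T-\lambda I$ is horizontally compact: it maps bounded block sequences to norm null sequences.
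\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $g\in\Z^*$. Lemma \ref{split} and Corollary \ref{null} give $\limsup_s\|gQ_s\|\le24\sup_{U_r}|g|$, and the right side tends to $0$ as $r\to\infty$.

(2) Otherwise, by the usual gliding hump perturbation, two block subspaces form a topological direct sum $Y=Y_1\oplus Y_2$. Let $T$ be the projection of $Y$ onto $Y_1$. Given $r\ge1$, Lemma \ref{find} provides $x_i\in Y_i\cap U_r$ with $x_1<x_2$ and $\|x_i\|\ge1/4$. Choose $f_i\in\Z^*$ with $f_i(x_i)=1$ and $\|f_i\|\le4$. Put $f=f_1P_{\ran x_1}-f_2P_{\ran x_2}$ and $x=(x_1+x_2)/2$. Then $\|f\|\le32$, $fP_r=0$, $f(x)=0$ and $f(Tx)=1/2$. So $\delta_r(T)\ge1/64$ for all $r$, contrary to Proposition \ref{key}.

(3) Let $(x_k)$ be a block sequence in $B_\Z$. It is weakly null by (1). By Theorem \ref{A} it suffices to show that $P_r(T-\lambda I)x_k\to0$ for each $r$. By \eqref{blocks}, it is enough that $Sx_k\to0$ for every bounded $S:\Z\to X_n$. This is clear if $X_n$ has the Schur property.

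Suppose that it fails and that $X_n^*$ does not contain $\ell_1$. By Rosenthal's theorem \cite{R}, bounded sequences in $X_n^*$ have weakly Cauchy subsequences. Passing to a subsequence, we obtain $\delta>0$ and a weakly Cauchy sequence $(f_k)$ in $S^*(B_{X_n^*})$ with $f_k(x_k)>\delta$. By (1) we may also arrange that $\ran x_k\subset(q_{k-1},q_k]$ and $\|f_kQ_{q_k}\|\to0$, for some $q_0<q_1<\cdots$. Let $v_k\in E$ be the restriction of $x_k$ to the ranks in $(q_{k-1},q_k]$, so that $P_{q_k}v_k=x_k$.

For $f\in\Z^*$ and $s\ge q$ we have $\|fP_s-fP_q\|_{E^*}\le2\|fQ_q\|$. So $fP_s$ converges to some $\tilde f\in E^*$. The $v_i$ are disjointly supported in $B_E$, hence $f\mapsto(\tilde f(v_i))_i$ is a bounded operator from $\Z^*$ to $\ell_1$. Weakly Cauchy sequences in $\ell_1$ converge in norm, so $\tilde f_k(v_k)\to0$. But $|\tilde f_k(v_k)-f_k(x_k)|\le2\|f_kQ_{q_k}\|\to0$, a contradiction.
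\end{proof}

\begin{thebibliography}{MPZ}

\bibitem[AK]{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem[AH]{AH} S. A. Argyros and R. G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. \textbf{206} (2011), 1--54.

\bibitem[AR]{AR} S. A. Argyros and Th. Raikoftsalis, \emph{Banach spaces with a unique nontrivial decomposition}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3611--3620.

\bibitem[AT]{AT} S. A. Argyros and S. Todorcevic, \emph{Ramsey Methods in Analysis}, Birkh\"auser, 2005.

\bibitem[BD]{BD} J. Bourgain and F. Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. \textbf{145} (1980), 155--176.

\bibitem[GM]{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

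\bibitem[MR]{MR} B. Maurey and H. P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977), 77--98.

\bibitem[MP]{MP} P. Motakis and D. Puglisi, \emph{The compact operators on $c_0$ as a Calkin algebra}, arXiv:2403.04137.

\bibitem[MPT]{MPT} P. Motakis, D. Puglisi and A. Tolias, \emph{Algebras of diagonal operators of the form scalar-plus-compact are Calkin algebras}, arXiv:1711.01340.

\bibitem[MPZ]{MPZ} P. Motakis, D. Puglisi and D. Zisimopoulou, \emph{A hierarchy of Banach spaces with $C(K)$ Calkin algebras}, arXiv:1407.8073.

\bibitem[P]{P} A. Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem[R]{R} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem[Z]{Z} D. Zisimopoulou, \emph{Bourgain--Delbaen $\mathcal L^\infty$-sums of Banach spaces}, arXiv:1402.6564.

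\end{thebibliography}

\end{document}
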